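\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\spane}{span}
\DeclareMathOperator{\clsp}{\overline{span}}
\DeclareMathOperator{\dist}{dist}

\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\JJ}{\mathcal J}
\newcommand{\II}{\mathcal I}
\newcommand{\NN}{\mathcal N}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\SSS}{\mathcal S}
\newcommand{\tS}{\widetilde{\mathcal S}}
\newcommand{\RR}{\mathcal R}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\DR}{\mathcal{DR}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
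\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notational conventions}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Structure Theorem]{A short proof of the
Structure Theorem for $C^*$-algebras of right tensor $C^*$-precategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Kwa\'sniewski's Structure Theorem for the
algebras $\OO_\TT(\KK,\JJ)$, which include relative Cuntz-Pimsner and
Doplicher-Roberts algebras. Counting the diagonals of a band matrix shows
directly that $\OO_\TT(\KK,\JJ)$ is an algebra of Toeplitz matrices over
$\KK$ divided by the closure of the finite matrices over $\JJ$. The theorem
is then read off from this model, with no gauge action, inductive limit or
norm formula. We also deduce the gauge-invariant uniqueness theorem and the
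description of gauge-invariant ideals.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Doplicher and Roberts \cite{dr} attached a $C^*$-algebra to an object of a
tensor $C^*$-category by identifying each morphism $a$ with $a\otimes 1$. In
the algebras of $C^*$-correspondences studied by Pimsner \cite{p}, Muhly and
Solel \cite{ms} and Katsura \cite{katsura}, only compact operators serve as
generators, and only some of them are subject to this identification.
Kwa\'sniewski \cite{kwa} found a framework containing both constructions. His
algebra $\OO_\TT(\KK,\JJ)$ depends on two ideals in a right tensor
$C^*$-precategory $\TT$. The ideal $\KK$ supplies the generators $\iota(a)$,
and the relation $\iota(a)=\iota(a\otimes 1)$ is imposed for $a\in\JJ$.

The central result of \cite{kwa} is the \emph{Structure Theorem}
\cite[Thm.~6.9]{kwa}, which extends and sharpens a theorem of Fowler, Muhly
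and Raeburn \cite[Thm.~3.1]{fmr}. For an invariant ideal $\tN$ in $\TT$ and
$\NN=\tN\cap\KK$ it provides an exact sequence
\[
0\longrightarrow \OO_\TT(\NN,\JJ\cap\NN)\longrightarrow \OO_\TT(\KK,\JJ)
\longrightarrow \OO_{\TT/\tN}(\KK/\tN,\JJ/\tN)\longrightarrow 0,
\]
and it says that the morphisms of $\KK$ which vanish in the quotient form the
$\JJ$-saturation of $\NN$.

The original proof is the only one we know of in this generality. It rests on
a long construction. One builds an auxiliary $C^*$-precategory $\KK_\JJ$ from
explicit seminorms, passes to inductive limits, completes them by a theorem of
\cite{dr}, and checks universality. The resulting norm formula is then compared
with an asymptotic description of saturations. In special cases there is a
second route, through Fock modules, where the work lies in showing that the
Fock model is universal. For correspondences this follows from the
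gauge-invariant uniqueness theorem, whose shortest proof known to us is due to
Kakariadis \cite{kak}; see also \cite{katsura2} and Frei's treatment of
arbitrary relative algebras \cite{frei}. For precategories and $\JJ=\{0\}$ it
follows from results of Kwa\'sniewski and Larsen \cite{kl}, which use
conditional expectations, an analysis of the core and amenability of Fell
bundles.

We avoid both routes by means of two observations.
\begin{itemize}
\item[1)] Universality of the Fock model follows from counting diagonals. A
representation is contractive on each single diagonal, so on a band matrix it
increases the norm at most by the number of diagonals. This number grows only
linearly under taking powers, and the $C^*$-equality removes it.
\item[2)] The algebras of all ideals in $\TT$ act on one and the same module.
Hence the injectivity in the above sequence comes down to the fact that the
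intersection of two ideals in a $C^*$-algebra is their product.
\end{itemize}
Saturations enter only through their minimality.

The model itself is not new. For correspondences it goes back to \cite{p},
\cite{ms}, and for precategories the Fock representation is constructed in
\cite[Sect.~4]{kl}. The same matrices occur, as formal objects, in the proof of
\cite[Prop.~4.10]{kwa}. Taking powers to remove a slowly growing constant is a
classical device for groups of subexponential growth, cf.\ Hulanicki
\cite{hul}. The argument for Corollary \ref{kernel} is that of
\cite[Prop.~4.9]{katsura}, see also \cite{kak}. The identification of the
quotient in Theorem \ref{structure} and the step iv)$\Rightarrow$iii) in
Theorem \ref{uniqueness} were already short in \cite{kwa}, and we keep those
arguments. No result of the papers just mentioned is assumed in our proofs.

Two definitions in \cite{kwa} have to be read in the way they are used there.
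The elements $a^*a$ must be positive, and $\KK$-invariance must involve all
powers of $\otimes 1$. Otherwise the theorem is false, see Examples
\ref{ex invariance} and \ref{ex positivity}.

Section \ref{prelim} recalls the definitions, and Section \ref{model section}
establishes the matrix model. The Structure Theorem is proved in Section
\ref{structure section}. Section \ref{ideal section} is a supplement in which
we recover the other two general theorems of \cite{kwa}, on gauge-invariant
uniqueness and on the lattice of gauge-invariant ideals.

\begin{notation}
We let $\N=\{0,1,2,\dots\}$. Ideals are closed and two-sided, and $\clsp$ is
the closed linear span. We write $a\in\JJ$ if $a\in\JJ(n,m)$ for some $n,m$.
Spaces and matrix entries with a negative index are zero. References to
\cite{kwa} concern its arXiv version.
\end{notation}

\section{Preliminaries on right tensor $C^*$-precategories}\label{prelim}

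A \emph{$C^*$-precategory} $\TT$, with objects $\N$, consists of Banach spaces
$\TT(n,m)$, an associative bilinear composition
$\TT(n,m)\times\TT(m,l)\to\TT(n,l)$ and an antilinear involution
$\TT(n,m)\to\TT(m,n)$, such that
\[
(ab)^*=b^*a^*,\qquad \|ab\|\le\|a\|\|b\|,\qquad \|a^*a\|=\|a\|^2,
\qquad a^*a\ge 0 .
\]
The last condition refers to the $C^*$-algebra $\TT(m,m)$. An \emph{ideal} is a
family of closed subspaces $\JJ(n,m)\subset\TT(n,m)$ stable under composition
with $\TT$ on both sides. Homomorphisms preserve the linear structure,
composition and involution. By the $C^*$-equality they are contractive, and
isometric if injective.

We shall treat morphisms as operators. The $c_0$-direct sum
$E_n:=\bigoplus_t\TT(n,t)$ is a Hilbert module over $\bigoplus_t\TT(t,t)$, with
inner product $\langle\xi,\eta\rangle=(\xi_t^*\eta_t)_t$; see \cite{lance} for
Hilbert modules. Left multiplication by $a\in\TT(n,m)$ is an operator
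$E_m\to E_n$ whose adjoint is multiplication by $a^*$. Its norm is $\|a\|$, as
one sees on the vector $a^*\in E_m$. Let $E:=\bigoplus_nE_n$ be the Hilbert
module direct sum, $\LL(E)$ its algebra of adjointable operators, and $p_n$ the
projection onto $E_n$. From now on
\[
\TT(n,m)\subset p_n\LL(E)p_m .
\]
The \emph{entries} of $x\in\LL(E)$ are $x_{n,m}:=p_nxp_m$, and those with
$n-m=k$ form its \emph{$k$-th diagonal}. A bounded sequence of entries placed
on one diagonal defines an element of $\LL(E)$, their direct sum, whose norm is
the supremum of their norms.

For an ideal $\JJ$ we denote the closure of the finite matrices over $\JJ$ by
\[
C(\JJ):=\clsp\{a:a\in\JJ\}\subset\LL(E).
\]
The $p_n$ are multipliers of the $C^*$-algebra $C(\TT)$. Thus
$\JJ\mapsto C(\JJ)$ is a bijection onto the set of ideals in $C(\TT)$, with
inverse $I\mapsto\{p_nIp_m\}$, and the elementary facts about ideals in
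$C^*$-algebras carry over. Ideals are self-adjoint, and $a\in\JJ$ iff
$a^*a\in\JJ$. An ideal in an ideal is an ideal, and so is a sum of two ideals.
We have $\II\cap\JJ=\clsp\,\II\JJ$. The quotient $\TT/\JJ$ is a
$C^*$-precategory, and the image of an ideal $\KK$ under the quotient map
$q_\JJ$ is an ideal, denoted by $\KK/\JJ$.

The next two definitions are taken from \cite{kwa}.

\begin{definition}
A \emph{right tensor $C^*$-precategory} is a $C^*$-precategory $\TT$ with a
homomorphism $\otimes1:\TT(n,m)\to\TT(n+1,m+1)$, whose iterates are written
$a\mapsto a\otimes1^k$. A \emph{right tensor representation} of an ideal $\KK$
in $\TT$ is a family of linear maps $\pi$ from the spaces $\KK(n,m)$ to a
$C^*$-algebra such that
\[
\pi(a)^*=\pi(a^*),\qquad \pi(a)\pi(b)=\pi\big((a\otimes1^k)b\big)
\]
for $a\in\KK(n,m)$, $b\in\KK(m+k,l)$, $k\ge0$.
\end{definition}

\begin{definition}\label{universal}
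Let $\JJ$ be an ideal contained in $J(\KK):=\KK\cap(\otimes1)^{-1}(\KK)$. We
call $\pi$ \emph{coisometric on} $\JJ$ if $\pi(a)=\pi(a\otimes1)$ for
$a\in\JJ$. By $\OO_\TT(\KK,\JJ)$ we mean a $C^*$-algebra generated by a right
tensor representation $\iota$ of $\KK$ coisometric on $\JJ$, with the property
that every such representation $\pi$ equals $\Psi_\pi\circ\iota$ for a
$^*$-homomorphism $\Psi_\pi$.
\end{definition}

This property determines $\OO_\TT(\KK,\JJ)$ up to a canonical isomorphism.
Existence is a part of Theorem \ref{model}.

\section{The $C^*$-algebra $\OO_\TT(\KK,\JJ)$ in terms of matrices}
\label{model section}

Fix a right tensor $C^*$-precategory $\TT$ and ideals $\KK$ and
$\JJ\subset J(\KK)$. The \emph{Toeplitz matrix} of $a\in\TT(n,m)$ is
\[
T(a):=a\oplus(a\otimes1)\oplus(a\otimes1^2)\oplus\dots\in\LL(E).
\]
It has the entry $a\otimes1^k$ in position $(n+k,m+k)$, $k\geq 0$, and zeros
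elsewhere. For $b\in\TT(m+k,l)$, $k\ge0$, comparing entries gives
\begin{gather}
T(a)^*=T(a^*),\qquad T(a)T(b)=T\big((a\otimes1^k)b\big),\label{TT}\\
T(a)b=(a\otimes1^k)b,\qquad T(a)\TT(j,l)=\{0\}\ \text{ for }j<m,\label{Tb}\\
T(a)-T(a\otimes1)=a.\label{difference}
\end{gather}
We put
\[
\M(\KK):=\spane T(\KK),\qquad A(\KK):=\overline{\M(\KK)},\qquad
\M(n,m):=\sum_{j\ge0}T\big(\KK(n-j,m-j)\big).
\]
By \eqref{TT} and its adjoint, $\M(\KK)$ is a $^*$-algebra and
$\M(n,m)\M(m,l)\subset\M(n,l)$.

\begin{lemma}\label{coefficients}
Each $\M(n,m)$ is closed, so $\M(m,m)$ is a $C^*$-algebra. The formula
$\pi=\Psi\circ T$ is a bijection between $^*$-homomorphisms $\Psi$ from
$\M(\KK)$ to a $C^*$-algebra and right tensor representations $\pi$ of $\KK$
in that algebra.
\end{lemma}

\begin{proof}
The coefficients of a finite sum $x=\sum T(a_{n,m})$, $a_{n,m}\in\KK(n,m)$, are
recovered from its entries by
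\begin{equation}\label{recover}
a_{n,m}=x_{n,m}-x_{n-1,m-1}\otimes1 .
\end{equation}
Hence they are unique and $\|a_{n,m}\|\le2\|x\|$. The estimate shows that
$\M(n,m)$ is complete. Uniqueness and \eqref{TT} give the second assertion.
\end{proof}

\begin{theorem}[Matrix model]\label{model}
The space $C(\JJ)$ is an ideal in $A(\KK)$, and
\[
\OO_\TT(\KK,\JJ)=A(\KK)/C(\JJ),\qquad \iota(a)=T(a)+C(\JJ).
\]
\end{theorem}

\begin{proof}
By \eqref{difference} we have $C(\JJ)\subset A(\KK)$, and by \eqref{Tb} it is
an ideal there. By \eqref{TT} and \eqref{difference}, $\iota$ is a right tensor
representation coisometric on $\JJ$, and it generates the quotient. Let $\pi$
be any such representation, and write $\pi=\Psi\circ T$ as in Lemma
\ref{coefficients}. We show that $\Psi$ is contractive.

If $y\in\M(n,m)$, then $y^*y$ lies in the $C^*$-algebra $\M(m,m)$, whence
$\|\Psi(y)\|\le\|y\|$. Any $x\in\M(\KK)$ is supported on the diagonals
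$-d,\dots,d$ for some $d$. Each of its diagonals belongs to some $\M(n,m)$ and
has norm at most $\|x\|$. Therefore
\[
\|\Psi(x)\|\le(2d+1)\|x\| .
\]
We apply this to $(x^*x)^N$, which is supported on the diagonals
$-2dN,\dots,2dN$:
\[
\|\Psi(x)\|^{2N}=\big\|\Psi\big((x^*x)^N\big)\big\|\le(4dN+1)\|x\|^{2N}.
\]
Taking roots and letting $N\to\infty$ we get $\|\Psi(x)\|\le\|x\|$.

Thus $\Psi$ extends to $A(\KK)$. It vanishes on $C(\JJ)$, because
\eqref{difference} gives $\Psi(a)=\pi(a)-\pi(a\otimes1)=0$ for $a\in\JJ$. The
induced map on the quotient is $\Psi_\pi$.
\end{proof}

\begin{corollary}\label{kernel}
We have $\iota(a)=0$ iff $a\otimes1^k\in\JJ$ for all $k\geq 0$ and
$\|a\otimes1^k\|\to0$. In particular, if $\otimes1$ is injective on $\JJ$, then
$\ker\iota=\{0\}$.
\end{corollary}

\begin{proof}
The entries of an element of $C(\JJ)$ lie in $\JJ$ and tend to zero along each
diagonal, since both properties pass to norm limits. So the conditions are
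necessary for $T(a)\in C(\JJ)$. They are sufficient, since they make
$\sum_ka\otimes1^k$ converge in norm. If $\otimes1$ is injective on $\JJ$, it
is isometric there, and the conditions give $\|a\|=\|a\otimes1^k\|\to0$.
\end{proof}

\section{Structure Theorem for $\OO_\TT(\KK,\JJ)$}\label{structure section}

\begin{definition}\label{invariance}
An ideal $\NN$ in $\TT$ is \emph{invariant} if $\NN\otimes1\subset\NN$. In this
case $\TT/\NN$ inherits the right tensoring. An ideal $\NN\subset\KK$ is
\emph{$\KK$-invariant} if $(\NN\otimes1^k)\KK\subset\NN$ for all $k\in\N$. An
ideal $\NN$ is \emph{$\JJ$-saturated} if
\[
a\in\JJ\ \text{ and }\ a\otimes1\in\NN\quad\Longrightarrow\quad a\in\NN .
\]
The \emph{$\JJ$-saturation} $\SSS_\JJ(\NN)$ is the intersection of all
$\JJ$-saturated ideals containing $\NN$.
\end{definition}

\begin{lemma}\label{saturation}
An ideal $\NN\subset\KK$ is $\KK$-invariant iff $\NN=\tN\cap\KK$ for an
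invariant ideal $\tN$. For any such $\tN$, the ideal $\SSS_\JJ(\tN)$ is
invariant and $\SSS_\JJ(\tN)\cap\KK=\SSS_\JJ(\NN)$.
\end{lemma}

\begin{proof}
If $\tN$ is invariant, then $\tN\cap\KK$ is clearly $\KK$-invariant.
Conversely, let $\NN$ be $\KK$-invariant and let $\tN$ be the ideal generated
by all $\NN\otimes1^k$, $k\in\N$. It is invariant, as the ideal
$(\otimes1)^{-1}(\tN)$ contains its generators, and
$\NN\subset\tN\cap\KK=\clsp\,\tN\KK\subset\NN$.

For the second part write $\SSS=\SSS_\JJ(\NN)$ and $\tS=\SSS_\JJ(\tN)$. The
ideal $\tS\cap(\otimes1)^{-1}(\tS)$ contains $\tN$. It is $\JJ$-saturated,
since it contains every $a\in\JJ$ with $a\otimes1\in\tS$. So it equals $\tS$,
which means that $\tS$ is invariant. Both $\tS$ and $\KK$ are $\JJ$-saturated,
so $\SSS\subset\tS\cap\KK$. In particular
$(\tN+\SSS)\cap\KK=\NN+\SSS=\SSS$. As $\JJ\otimes1\subset\KK$, this equality
shows that $\tN+\SSS$ is $\JJ$-saturated. Hence $\tS\subset\tN+\SSS$, and
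$\tS\cap\KK\subset\SSS$.
\end{proof}

\begin{theorem}[Structure Theorem]\label{structure}
Let $\KK$, $\JJ$, $\NN$ be ideals in a right tensor $C^*$-precategory $\TT$,
where $\JJ\subset J(\KK)$ and $\NN\subset\KK$ is $\KK$-invariant. Let $\tN$ be
any invariant ideal with $\NN=\tN\cap\KK$, and put
$\OO(\NN):=\clsp\,\iota(\NN)\subset\OO_\TT(\KK,\JJ)$. Then
\begin{itemize}
\item[i)] $\OO(\NN)$ is an ideal, and $\OO(\NN)\cong\OO_\TT(\NN,\JJ\cap\NN)$;
\item[ii)] $\OO_\TT(\KK,\JJ)/\OO(\NN)\cong\OO_{\TT/\tN}(\KK/\tN,\JJ/\tN)$;
\item[iii)] $\iota^{-1}(\OO(\NN))=\SSS_\JJ(\NN)$.
\end{itemize}
Both isomorphisms match the canonical generators. Moreover
$\OO(\SSS_\JJ(\NN))=\OO(\NN)$, and i), ii) remain true with $\SSS_\JJ(\NN)$ and
$\SSS_\JJ(\tN)$ in place of $\NN$ and $\tN$ on the right hand sides.
\end{theorem}

\begin{proof}
i) We have $(\JJ\cap\NN)\otimes1\subset\KK\cap\tN=\NN$, so Theorem \ref{model}
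applies to the pair $(\NN,\JJ\cap\NN)$. By \eqref{TT} and $\KK$-invariance,
$A(\NN)$ is an ideal in $A(\KK)$. Hence its image $\OO(\NN)$ is an ideal in
$A(\KK)/C(\JJ)$. The intersection of the ideals $A(\NN)$ and $C(\JJ)$ contains
$C(\JJ\cap\NN)$. It is also the closed span of the products $T(a)b$, $a\in\NN$,
$b\in\JJ$, and these lie in $\JJ\cap\NN$ by \eqref{Tb}. Therefore
\[
\OO(\NN)\cong A(\NN)/\big(A(\NN)\cap C(\JJ)\big)=A(\NN)/C(\JJ\cap\NN)
=\OO_\TT(\NN,\JJ\cap\NN).
\]

ii) The map $q_{\tN}$ commutes with $\otimes1$ and sends $\KK$ onto $\KK/\tN$
with kernel $\NN$. So $\JJ/\tN\subset J(\KK/\tN)$, and composition with
$q_{\tN}$ identifies right tensor representations of $\KK/\tN$ coisometric on
$\JJ/\tN$ with those of $\KK$ which are coisometric on $\JJ$ and vanish on
$\NN$. The algebra $\OO_\TT(\KK,\JJ)/\OO(\NN)$ is universal for the latter.

iii) Write $\SSS=\SSS_\JJ(\NN)$ and $\tS=\SSS_\JJ(\tN)$. The ideal
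$\iota^{-1}(\OO(\NN))$ contains $\NN$, and it is $\JJ$-saturated because
$\iota(a)=\iota(a\otimes1)$ for $a\in\JJ$. So it contains $\SSS$, and
$\OO(\SSS)=\OO(\NN)$. By Lemma \ref{saturation}, i) and ii) apply to the pair
$\SSS$, $\tS$. This proves the last sentence of the theorem, and in particular
\[
\OO_\TT(\KK,\JJ)/\OO(\NN)\cong\OO_{\TT/\tS}(\KK/\tS,\JJ/\tS).
\]
Saturation of $\tS$ says exactly that $\otimes1$ is injective on $\JJ/\tS$. By
Corollary \ref{kernel}, the universal representation of $\KK/\tS$ in the right
hand side has zero kernel. Hence $\iota^{-1}(\OO(\NN))=\tS\cap\KK=\SSS$.
\end{proof}

The rest of this section compares our definitions with those of \cite{kwa}.

\begin{remark}
In \cite[Def.~6.6]{kwa} the saturation is introduced as the closed union of the
ideals $\SSS_0=\NN$, $\SSS_{k+1}=\SSS_k+\II_k$, where
$\II_k=\JJ\cap(\otimes1)^{-1}(\SSS_k)$. This is the same ideal. Every
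$\JJ$-saturated ideal containing $\NN$ contains all $\SSS_k$. On the other
hand, $\otimes1$ induces an injective, hence isometric, homomorphism
$\JJ/\II_k\to\TT/\SSS_k$. So $\dist(a,\SSS_{k+1})\le\dist(a\otimes1,\SSS_k)$
for $a\in\JJ$, and the closed union is $\JJ$-saturated.
\end{remark}

\begin{example}[All powers of $\otimes 1$ are needed]\label{ex invariance}
In \cite[Def.~6.1]{kwa} only the inclusion $(\NN\otimes1)\KK\subset\NN$ is
written. The statement of \cite[Thm.~6.9]{kwa}, however, presupposes that $\tN$
exists, and by Lemma \ref{saturation} this is equivalent to our condition. The
single inclusion does not suffice. Let $\TT(n,n)=\C$, let $\TT(n,m)=\{0\}$ for
$n\ne m$, and let $\otimes1$ be the identity of $\C$. Let $\KK$ consist of
$\TT(0,0)$ and $\TT(2,2)$, and $\NN$ of $\TT(0,0)$ alone. Then
$(\NN\otimes1)\KK=\{0\}$, but $\OO(\NN)=\C1$ is not an ideal in
\[
\OO_\TT(\KK,\{0\})=\spane\{1,\,1-p_0-p_1\}\cong\C^2 .
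\]
In general, if $\JJ=\{0\}$ and $\OO(\NN)=A(\NN)$ is an ideal in $A(\KK)$, then
\eqref{TT} and the continuity of \eqref{recover} force
$(\NN\otimes1^k)\KK\subset\NN$ for all $k$.
\end{example}

\begin{example}[Positivity is needed]\label{ex positivity}
The usual axiom $a^*a\ge0$, see \cite{glr}, \cite{kl}, is tacit in \cite{kwa},
cf.\ \cite[Rem.~2.12]{kwa}. Take $\TT(n,m)=\C$ for $n,m\le1$, all other spaces
and the tensoring zero, and put $a^*=(-1)^{n-m}\overline a$. The remaining
axioms hold, yet every representation in a $C^*$-algebra is zero. So iii) would
fail for $\KK=\TT$ and $\JJ=\NN=\{0\}$.
\end{example}

\section{Ideal structure of $\OO_\TT(\KK,\JJ)$}\label{ideal section}

Theorems 7.3 and 7.6 of \cite{kwa} are stated in terms of the precategory
$\KK_\JJ$, so we describe it first. By Lemma \ref{coefficients}, the spaces
$\M(n,m)$ form a $C^*$-precategory $\M$, and the inclusions
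$\M(n,m)\subset\M(n+1,m+1)$ are a right tensoring. For $x\in\M(n,m)$ we have
$x_{n+k,m+k}=x_{n,m}\otimes1^k$. Together with \eqref{difference} this gives
\begin{align*}
\ZZ(n,m)&:=\{x\in\M(n,m):x_{n,m}=0,\ x_{n-j,m-j}\in\JJ\text{ for }j\ge1\}\\
&\phantom{:}=\sum_{j\ge1}\JJ(n-j,m-j).
\end{align*}
Single diagonals multiply entry by entry, so the first description shows that
$\ZZ$ is an ideal in $\M$. The second shows that it is invariant. We put
\[
\KK_\JJ:=\M/\ZZ .
\]
This is the precategory of \cite[Thm.~4.11]{kwa}, because the seminorm used
there is the maximum of $\|x_{n,m}\|$ and the numbers
$\|q_\JJ(x_{n-j,m-j})\|$, $j\ge1$, and its null space is $\ZZ(n,m)$. We write
$[x]$ for the class of $x$. The homomorphism
$\KK(n,m)\ni a\mapsto[T(a)]\in\KK_\JJ(n,m)$ is injective, and by \eqref{TT} it
maps ideals in $\KK$ onto ideals in $\KK_\JJ$.

For a right tensor $C^*$-precategory $\SSS$ we write
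$\DR(\SSS):=\OO_\SSS(\SSS,\SSS)$, cf.\ Remark \ref{DR remark}.

\begin{proposition}\label{DR}
The formula $\widetilde\pi([\sum T(a_j)])=\sum\pi(a_j)$ is a bijection between
right tensor representations $\pi$ of $\KK$ coisometric on $\JJ$ and right
tensor representations $\widetilde\pi$ of $\KK_\JJ$ coisometric on $\KK_\JJ$.
Hence $\OO_\TT(\KK,\JJ)=\DR(\KK_\JJ)$, with universal representation
$\widetilde\iota$, and $\widetilde\pi=\Psi_\pi\circ\widetilde\iota$.
\end{proposition}

\begin{proof}
To give $\widetilde\pi$ is to give linear maps on the spaces $\M(n,m)$ which
respect inclusions, composition and adjoints, and vanish on $\ZZ$. Now
$\M(\KK)$ is the direct sum over $k\in\Z$ of the increasing unions
$\bigcup_r\M(r+k,r)$, and any two morphisms of $\M$ become composable after
suitable inclusions. So such a family is the same as a $^*$-homomorphism of
$\M(\KK)$ vanishing on $\JJ$. It remains to use Lemma \ref{coefficients} and
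\eqref{difference}.
\end{proof}

Universality yields the \emph{gauge action} of the unit circle on
$\OO_\TT(\KK,\JJ)$, given by $\gamma_z(\iota(a))=z^{n-m}\iota(a)$ for
$a\in\KK(n,m)$. The contraction $x\mapsto x^{(k)}:=\int z^{-k}\gamma_z(x)\,dz$
projects onto the \emph{$k$-th spectral subspace}. In particular, the fixed
point algebra $B$ is the closure of the increasing union of the $C^*$-algebras
$B_r:=\widetilde\iota(\KK_\JJ(r,r))$. We say that $\pi$ \emph{admits a gauge
action} if for each $z$ the assignment $\pi(a)\mapsto z^{n-m}\pi(a)$ extends to
a $^*$-endomorphism $\beta_z$ of the $C^*$-algebra generated by $\pi$. Then
$\Psi_\pi\circ\gamma_z=\beta_z\circ\Psi_\pi$, so $\ker\Psi_\pi$ is gauge
invariant. We need the following standard fact.

\begin{lemma}\label{core}
A gauge invariant ideal $P$ is generated by the sets $P\cap B_r$, $r\in\N$.
\end{lemma}

\begin{proof}
By Fej\'er's theorem, $x\in P$ lies in the closed span of the elements
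$x^{(k)}$, and $x^{(k)*}x^{(k)}\in P\cap B$. So $P\cap B$ generates $P$. Like
any ideal in $B$, it is the closure of the union of its intersections with the
$B_r$.
\end{proof}

Put $\RR_\JJ:=\SSS_\JJ(\{0\})$. By Theorem \ref{structure} iii) we have
$\RR_\JJ=\ker\iota$.

\begin{theorem}[Gauge-invariant uniqueness]\label{uniqueness}
For a right tensor representation $\pi$ of $\KK$ coisometric on $\JJ$, these
conditions are equivalent:
\begin{itemize}
\item[i)] $\Psi_\pi$ is injective on $B$;
\item[ii)] $\Psi_\pi$ is injective on every spectral subspace;
\item[iii)] $\ker\widetilde\pi=[T(\RR_\JJ)]$;
\item[iv)] $\ker\pi=\RR_\JJ$, and for all $n\in\N$ and $k>0$
\[
\JJ(n,n)=\Big\{a\in\KK(n,n):\pi(a)\in\sum_{j=1}^k\pi\big(\KK(n+j,n+j)\big)\Big\}.
\]
\end{itemize}
The map $\Psi_\pi$ is injective iff they hold and $\pi$ admits a gauge action.
\end{theorem}

\begin{proof}
i)$\Rightarrow$ii). If $x$ is in a spectral subspace, then $x^*x\in B$.

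ii)$\Rightarrow$iv). We have $\ker\pi=\ker\iota=\RR_\JJ$, and the inclusion
$\subset$ follows from coisometricity. Suppose $\pi(a)=\sum_{j=1}^k\pi(b_j)$
with $b_j\in\KK(n+j,n+j)$. Then $T(a)-\sum_jT(b_j)\in C(\JJ)$. The $(n,n)$
entry of this matrix is $a$, so $a\in\JJ$.

iv)$\Rightarrow$iii). The inclusion $\supset$ is clear. Both sides are ideals,
so for the converse it suffices to consider $x\in\KK_\JJ(r,r)$ with
$\widetilde\pi(x)=0$. Write $x=[\sum_{j=s}^rT(a_j)]$, where $a_j\in\KK(j,j)$
and $s\le r$ is as large as possible. If $s<r$, then $a_s\in\JJ$ by iv), and
\eqref{difference} lets us replace $T(a_s)$ by $T(a_s\otimes1)$, which
increases $s$. So $s=r$ and $a_r\in\ker\pi=\RR_\JJ$.

iii)$\Rightarrow$i). As $\widetilde\iota$ vanishes on $[T(\RR_\JJ)]$, the map
$\Psi_\pi$ is injective on each $B_r$. So it is isometric on each $B_r$, and
hence on $B$.

If i) holds and $\pi$ admits a gauge action, then $\ker\Psi_\pi=\{0\}$ by Lemma
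\ref{core}. If $\Psi_\pi$ is injective, take
$\beta_z=\Psi_\pi\circ\gamma_z\circ\Psi_\pi^{-1}$.
\end{proof}

\begin{theorem}[Lattice of gauge invariant ideals]\label{lattice}
The maps
\[
\II\longmapsto\OO(\II)=\clsp\,\widetilde\iota(\II),\qquad
P\longmapsto\widetilde\iota^{\,-1}(P)
\]
are mutually inverse lattice isomorphisms between invariant
$\KK_\JJ$-saturated ideals $\II$ in $\KK_\JJ$ and gauge invariant ideals $P$ in
$\OO_\TT(\KK,\JJ)$, and $\OO(\II)\cong\DR(\II)$. These ideals $\II$ are
precisely the kernels of the representations $\widetilde\pi$. If $\pi$ admits a
gauge action, then $\ker\Psi_\pi=\OO(\ker\widetilde\pi)$.
\end{theorem}

\begin{proof}
By Proposition \ref{DR} we may use Theorem \ref{structure} with $\KK_\JJ$ in
place of each of $\TT$, $\KK$ and $\JJ$. It shows that $\OO(\II)$ is an ideal,
evidently gauge invariant, that $\widetilde\iota^{\,-1}(\OO(\II))=\II$, and
that $\OO(\II)\cong\OO_{\KK_\JJ}(\II,\II)=\DR(\II)$. In particular, $\II$ is
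the kernel of $\widetilde\iota$ followed by the quotient map modulo $\OO(\II)$.
Conversely, each $\ker\widetilde\pi$ is invariant and $\KK_\JJ$-saturated,
since $\widetilde\pi(x)=\widetilde\pi(x\otimes1)$ for all $x$. For a gauge
invariant ideal $P$ this applies to $\II=\widetilde\iota^{\,-1}(P)$. We have
$P\cap B_r\subset\OO(\II)\subset P$ for all $r$, so $P=\OO(\II)$ by Lemma
\ref{core}. The last assertion is the case $P=\ker\Psi_\pi$.
\end{proof}

\begin{remark}\label{DR remark}
In \cite{dr}, \cite{kwa} the algebra $\DR(\SSS)$ is defined as the completion
of $\bigoplus_k\varinjlim_r\SSS(r+k,r)$ in a gauge invariant $C^*$-norm. The
canonical representation of $\SSS$ generates this completion, is coisometric on
$\SSS$ and admits a gauge action. Its kernel is $\{a:\|a\otimes1^k\|\to0\}$,
which equals $\RR_\SSS$ by Corollary \ref{kernel}. The second condition in
Theorem \ref{uniqueness} iv) is automatic here, so the two definitions agree.
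\end{remark}

\end{document}
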